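\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Shor}{\textsc{Shor}}
\newcommand{\RLT}{\textsc{RLT}}
\newcommand{\SOCRLT}{\textsc{SOCRLT}}
\newcommand{\Cell}{\textsc{Cell}}
\newcommand{\eps}{\epsilon}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\myint}{int}
\DeclareMathOperator{\trace}{trace}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\title{Which Intersections of Balls Have an \\ Exact Semidefinite Relaxation?}
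\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Nonconvex quadratic programming over an intersection of $m$
balls in $\R^n$ has an exact semidefinite relaxation when $m \le 2$.
Burer asked whether his exactness theorem for $m=2$ extends to more
balls. We answer this question for every $n$, every $m$, and every
arrangement of the balls: an exact semidefinite relaxation exists if and
only if no feasible point lies on three of the spheres with linearly
independent normals. When there is no such point, we give an explicit
exact relaxation of polynomial size. When there is one, no semidefinite
relaxation is exact, whatever its size and however many auxiliary
variables it uses. In particular, all instances of size $(n,m)$ have
exact relaxations if and only if $\min\{n,m\} \le 2$. The same method
shows that, for $n \ge 3$, no exact semidefinite relaxation exists for
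(i) a ball with two linear cuts that cross inside it, or (ii) the two
trust-region subproblem in general.
\end{abstract}

\section{Introduction}

We consider the problem
\begin{equation} \label{equ:qp} \tag{QP}
    \min \left\{ x^T Q x + 2\, q^T x : x \in F \right\}, \qquad
    F := B_1 \cap \cdots \cap B_m,
\end{equation}
where $B_i := \{ x \in \R^n : \|x - c_i\| \le \rho_i \}$ and $Q$ is an
arbitrary symmetric matrix. We assume throughout that $F$ has nonempty
interior, since otherwise it contains at most one point. Our subject is
semidefinite programming (SDP) relaxations that are built from $F$ alone
and return the optimal value of (\ref{equ:qp}) for every objective. Such
a relaxation is called {\em exact}.

For $m=1$, the Shor relaxation is exact \cite{Rendl.Wolkowicz}. For
$m=2$, Kelly, Ouyang, and Yang \cite{Kelly} found an exact disjunctive
relaxation, and Burer \cite[Theorem 1]{Burer} found one with a single
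matrix variable by lifting the problem into one more dimension. Burer's
relaxation is defined for all $m$. It is strong in practice but can have
a gap for $m \ge 3$, and he asked whether his theorem can be extended to
more constraints. K{\i}l{\i}n\c{c}-Karzan and Sun \cite{KKS} have since
proved that the relaxation dominates several earlier ones. To our
knowledge, however, it has remained open whether three balls always
admit an exact SDP relaxation. Computational complexity offers no
obstacle, because for fixed $m$ the problem can be solved to any
accuracy in polynomial time \cite{Bienstock}.

We show that the answer depends on one geometric feature. Call $x \in F$
a {\em corner\/} if there are indices $i,j,k$ such that
\[
    x \in \bd B_i \cap \bd B_j \cap \bd B_k
    \quad \text{and} \quad
    x - c_i, \ x - c_j, \ x - c_k \ \text{ are linearly independent}.
\]
Our main result is that {\em $F$ has an exact SDP relaxation if and only
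if it has no corner}. Corners cannot occur when $m \le 2$ or $n \le 2$,
but three unit balls in $\R^3$ can have one. For such a set, no finite
collection of additional semidefinite constraints, liftings, or
disjunctions closes the gap for all objectives. The same goes for every
fixed level of the moment hierarchy. This does not conflict with
\cite{Bienstock}, whose algorithm does not optimize over a fixed convex
set.

The positive half of the result combines the disjunction of \cite{Kelly}
with a theorem of Burer and Yang \cite{Burer.Yang} and a short
polyhedral argument. The negative half is the main contribution. It
starts from Scheiderer's observation \cite{Scheiderer} that an exact SDP
yields sum-of-squares certificates from one finite-dimensional space of
functions. We then magnify a corner and find, in the limit, a family of
bivariate cubics that no such space can certify.

Section \ref{sec:background} collects background. Section \ref{sec:main}
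states the characterization and gives the exact relaxation. Section
\ref{sec:extensions} treats a ball with two cuts and the intersection of
two ellipsoids. The longer proofs are in Section \ref{sec:proofs}.

\subsection{Notation and terminology}

We write $\Sbb^d$ for the symmetric $d \times d$ matrices, $M \bullet N$
for $\trace(MN)$, and $M \succeq 0$ when $M$ is positive semidefinite
(PSD). A {\em quadratic\/} is a polynomial of degree at most two. We set
\[
    g_i(x) := \rho_i^2 - \|x - c_i\|^2,
\]
and note that each difference $g_j - g_i$ is affine. For a compact set
$S \subseteq \R^n$, let
\[
    \C(S) := \conv \{ (x, xx^T) : x \in S \}.
\]
An {\em SDP relaxation\/} of $S$ is a set of the form
\[
    \{ (x,X) \in \R^n \times \Sbb^n : A(x,X,\eta) \succeq 0
    \text{ for some } \eta \}
\]
that contains $\C(S)$. Here $A$ is an affine symmetric-matrix-valued map
of any size, and $\eta$ is a vector of any finite length. The relaxation
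is {\em exact\/} if, for all $(Q,q)$, the infimum of $Q \bullet X +
2q^Tx$ over it equals the minimum of $x^TQx + 2q^Tx$ over $S$. Since
$\C(S)$ is compact and convex, this means that the relaxation equals
$\C(S)$. Thus $S$ has an exact SDP relaxation precisely when $\C(S)$ is
a spectrahedral shadow.

\section{Background on Semidefinite Relaxations} \label{sec:background}

\subsection{A ball with linear constraints}

Let $B$ be the ball with center $c$ and radius $\rho$, and let $\Pi :=
\{ x : a_j^T \binom{1}{x} \ge 0 \ \forall\, j \}$ be a polyhedron. With
$\widetilde W := \left( \begin{smallmatrix} 1 & x^T \\ x & X
\end{smallmatrix} \right)$, the standard valid constraints for $B \cap
\Pi$ are
\begin{align*}
    \Shor: \quad & \widetilde W \succeq 0, \quad
        \trace(X) - 2c^Tx + c^Tc \le \rho^2, \\
    \RLT: \quad & a_j^T \widetilde W a_k \ge 0 \quad \forall\, j,k, \\
    \SOCRLT: \quad & \widetilde W a_j \in
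        \{ (\alpha, y) : \|y - \alpha c\| \le \alpha \rho \}
        \quad \forall\, j.
\end{align*}
Burer and Yang \cite{Burer.Yang} proved that $\Shor \cap \RLT \cap
\SOCRLT$ is exact if no point of $B \cap \Pi$ satisfies two of the
linear constraints with equality. The case of one linear constraint is
due to Sturm and Zhang \cite{Sturm.Zhang}. We need the variant in which
the constraints may meet on the sphere, and we include the short
reduction.

\begin{lemma} \label{lem:by}
Suppose that $B \cap \Pi$ has nonempty interior and that no point of
$\myint B$ lies on two distinct facets of $\Pi$. Then $\Shor \cap \RLT
\cap \SOCRLT$ is exact for $B \cap \Pi$.
\end{lemma}

\begin{proof}
Adding valid constraints preserves exactness, so we may keep just one
inequality per facet. Let $\widetilde W$ be feasible, and let
$\widetilde W^0$ be the moment matrix of the uniform distribution on $B
\cap \Pi$. For $0 < \theta \le 1$, the matrix $(1-\theta) \widetilde W +
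\theta \widetilde W^0$ is feasible and satisfies the trace inequality
and the \SOCRLT\ constraints strictly. It therefore remains feasible
when $\rho$ is decreased slightly. The theorem of Burer and Yang applies
to the smaller ball, so this matrix represents a point of $\C(B \cap
\Pi)$. Now let $\theta \to 0$.
\end{proof}

\subsection{Results from the literature}

When two cuts cross inside the ball, $\Shor \cap \RLT \cap \SOCRLT$ can
have a gap \cite{Burer.Anstreicher.2013}. Stronger constraints for
balls and ellipsoids have been derived from Kronecker products
\cite{Anstreicher} and, recently, from the Lorentz separable cone
\cite{Burer.Anstreicher.2026}. Further exactness results for
non-intersecting constraints appear in \cite{Joyce.Yang}. For a
triangle, the PSD and \RLT\ constraints are exact
\cite{Anstreicher.Burer}.

On the negative side, Scheiderer \cite{Scheiderer} gave the first convex
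semialgebraic sets that are not spectrahedral shadows. Bodirsky, Kummer,
and Thom \cite{BKT} proved that the copositive cone of order five is not
one. They did so by relating SDP representations to sums of squares with
fractional exponents. Their example requires a five-dimensional orthant,
so it does not settle the case of three balls, but we borrow their use
of fractional exponents.

\subsection{Consequences of exactness}

Two general facts will be used. The first lets us pass to subsets.

\begin{lemma} \label{lem:face}
Suppose $S$ has an exact SDP relaxation, and let $f$ be a quadratic that
is nonnegative on $S$. Then $S \cap \{f = 0\}$ has an exact SDP
relaxation. In particular, so does the intersection of $S$ with any
affine subspace.
\end{lemma}

\begin{proof}
The set $\C(S \cap \{f=0\})$ is the face of $\C(S)$ on which the
linearization of $f$ vanishes, so it suffices to add one linear
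equation. For an affine subspace, let $f$ be the squared distance to it.
\end{proof}

The second is a form of Scheiderer's criterion \cite{Scheiderer}; see
also the factorization theorem of Gouveia, Parrilo, and Thomas
\cite{GPT}.

\begin{lemma} \label{lem:sos}
Suppose the compact semialgebraic set $S$ has an exact SDP relaxation.
Then there is a finite-dimensional space $U$ of bounded semialgebraic
functions on $S$ such that every quadratic that is nonnegative on $S$
equals, on $S$, a sum of squares of members of $U$.
\end{lemma}

\begin{proof}
Let $D := \{ \xi = (x,X,\eta) : A(\xi) \succeq 0 \}$. Restrict $\xi$ to
the affine hull of $D$, and remove the kernel common to all the matrices
$A(\xi)$. We may then assume that $A$ is positive definite at some
point. If $f$ is nonnegative on $S$, then by exactness its linearization
is nonnegative on $D$. By SDP duality, the linearization equals $Y
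\bullet A(\xi) + \theta$ for some $Y \succeq 0$ and $\theta \ge 0$.
Choose a semialgebraic map $\xi : S \to D$ with $\xi(x)$ lying over $(x,
xx^T)$. Then
\[
    f(x) = \big\| Y^{1/2} A(\xi(x))^{1/2} \big\|_F^2 + \theta
    \qquad \forall\, x \in S.
\]
So $f$ is a sum of squares from the span of $1$ and the entries of
$A(\xi(x))^{1/2}$, and this span does not depend on $f$. Only its bounded
members can appear, because $f$ is bounded on $S$.
\end{proof}

\section{A Characterization of Exactness} \label{sec:main}

\subsection{An existing relaxation}

Burer \cite{Burer} works with vectors $w = (\alpha, x, \beta) \in
\R^{n+2}$ and the data
\[
    \Lc := \{ w : x^Tx \le \alpha\beta, \ \alpha \ge 0, \ \beta \ge 0 \},
    \qquad
    \ell_i := (\rho_i^2 - c_i^Tc_i, \ 2c_i, \ -1).
\]
A point $x$ belongs to $F$ if and only if some $w = (1,x,\beta) \in \Lc$
has $\ell_i^T w \ge 0$ for all $i$. Let $J$ be the symmetric matrix with
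$w^TJw = \alpha\beta - x^Tx$. His relaxation is based on the cone
\[
    \Rc := \left\{ W \succeq 0 : \ J \bullet W \ge 0, \ \
    W\ell_j \in \Lc, \ \ \ell_j^T W \ell_k \ge 0
    \ \ \forall\, j,k \right\}.
\]
For $m=2$, he proves that the face of $\Rc$ given by $\ell_1^T W \ell_2
= 0$ yields an exact relaxation. This equation expresses that $\beta$
can be increased until one of the linear constraints is tight.

\subsection{The cell relaxation}

For general $m$, we record which constraint is tight. Define
\[
    \Pi_i := \{ x : g_i(x) \le g_j(x) \ \ \forall\, j \}, \qquad
    \Rc_i := \{ W \in \Rc : W\ell_i = 0 \}.
\]
The polyhedra $\Pi_i$ are the cells of a farthest-point power diagram
\cite{Aurenhammer}, and $F \cap \Pi_i = B_i \cap \Pi_i$. Let $I$ be the
set of indices $i$ for which $B_i \cap \Pi_i$ has nonempty interior.
Since $F$ is the closure of its interior,
\begin{equation} \label{equ:cover}
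    F = \bigcup_{i \in I} \, (B_i \cap \Pi_i).
\end{equation}
Consider the problem
\begin{equation} \tag{\Cell}
    \min \Big\{ \widehat Q \bullet W : \ W \in \sum_{i \in I} \Rc_i,
    \ \ W_{11} = 1 \Big\}, \qquad
    \widehat Q := \begin{pmatrix} 0 & q^T & 0 \\ q & Q & 0 \\ 0 & 0 & 0
    \end{pmatrix}.
\end{equation}
If $x \in B_i \cap \Pi_i$ and $w = (1, x, x^Tx + g_i(x))$, then $ww^T
\in \Rc_i$. So \Cell\ is a relaxation of (\ref{equ:qp}). It has at most
$m$ PSD blocks of order $n+2$, together with $O(m^2)$ second-order-cone
constraints and $O(m^3)$ linear inequalities. For $m=2$, it is
essentially the disjunctive formulation of \cite{Kelly}.

\subsection{The main theorem}

The following theorem is proved in Section \ref{sec:proofs}.

\begin{theorem} \label{the:main}
Let $F$ be an intersection of $m$ balls in $\R^n$ with nonempty
interior.
\begin{enumerate}
\item[(i)] If $F$ has no corner, then it has an exact SDP relaxation of
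size polynomial in $n$ and $m$. For $n \ge 3$, the relaxation \Cell\ is
exact.
\item[(ii)] If $F$ has a corner, then no SDP relaxation of $F$ is exact.
\end{enumerate}
\end{theorem}

\noindent In particular, for $n \ge 3$, either \Cell\ is exact or no SDP
relaxation is. Part (i) covers, for example, any number of balls with
collinear centers.

\begin{example} \label{exa:three}
Let $n \ge 3$, and take the unit balls centered at the standard unit
vectors $e_1, e_2, e_3$. The point $\frac13(e_1+e_2+e_3)$ is interior to
all three, and the origin is a corner. So their intersection has no
exact SDP relaxation. The corner survives small perturbations of the
centers and radii. It also survives the addition of any balls that
contain the origin in their interiors.
\end{example}

Since a corner requires $n \ge 3$ and $m \ge 3$, we obtain the full
range of sizes for which exactness can be guaranteed.

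\begin{corollary}
Every intersection of $m$ balls in $\R^n$ has an exact SDP relaxation if
and only if $\min\{n,m\} \le 2$.
\end{corollary}

\section{Extensions} \label{sec:extensions}

The method also applies to two other extensions of the trust-region
subproblem. Both results below are proved in Section \ref{sec:proofext}.

\subsection{A ball with two linear cuts}

For two cuts, the non-intersection hypothesis of \cite{Burer.Yang}
cannot be removed by strengthening the relaxation.

\begin{theorem} \label{the:cuts}
Let $B \subseteq \R^n$ be a ball with $n \ge 3$, and let $h_1, h_2$ be
affine functions with linearly independent gradients. Suppose $S := B
\cap \{ h_1 \ge 0, \ h_2 \ge 0 \}$ has nonempty interior. Then $S$ has
an exact SDP relaxation if and only if $\{ h_1 = h_2 = 0 \}$ does not
meet $\myint B$.
\end{theorem}

\subsection{The two trust-region subproblem}

The two trust-region subproblem (TTRS), or Celis--Dennis--Tapia problem,
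minimizes a quadratic over the intersection of two ellipsoids. Many
relaxations have been proposed for it
\cite{Burer.Anstreicher.2013,Yang.Burer,Anstreicher,Burer,Burer.Anstreicher.2026},
and the one in \cite{Burer} solves every instance of a standard test
set. Nevertheless, no SDP relaxation is exact in general. There is no
corner here. The obstruction comes instead from the twisting of the
curve in which the two boundaries meet.

\begin{theorem} \label{the:ttrs}
Let $S \subseteq \R^n$ be the intersection of two full-dimensional
ellipsoids. Suppose that, within some three-dimensional affine subspace,
their boundaries cross transversally along an arc that is not contained
in a plane. Then no SDP relaxation of $S$ is exact.
\end{theorem}

\begin{example}
For $n \ge 3$, consider
\[
    x^Tx \le 1, \qquad
    \tfrac12 x_1^2 + 2x_2^2 + 3x_3^2 + x_4^2 + \cdots + x_n^2 \le 1.
\]
In the span of $e_1,e_2,e_3$, the two normals are parallel only on the
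coordinate axes, and the boundaries do not meet there. One component of
their intersection is the oval $3x_2^2 + 5x_3^2 = 1$, $x_1 = (1 - x_2^2
- x_3^2)^{1/2}$. It contains the four non-coplanar points $(\sqrt{2/3},
\pm\sqrt{1/3}, 0)$ and $(\sqrt{4/5}, 0, \pm\sqrt{1/5})$. So Theorem
\ref{the:ttrs} applies.
\end{example}

The dimension is sharp: by Lemma \ref{lem:plane} below, TTRS always has
an exact SDP relaxation when $n \le 2$. See \cite{Yang.Burer} for an
earlier study of the planar case.

\section{Proofs of the Theorems} \label{sec:proofs}

\subsection{Proof of Theorem \ref{the:main}(i)}

We begin with low dimensions.

\begin{lemma} \label{lem:plane}
For $n \le 2$, an intersection of $m$ ellipsoids in $\R^n$ with nonempty
interior has an exact SDP relaxation of size $O(m^2)$.
\end{lemma}

\begin{proof}
For $n=1$, the set is a ball. For $n=2$, its boundary consists of
$O(m^2)$ elliptic arcs. Mark the endpoints of these arcs, adding points
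if necessary so that at least three are marked. The set is the union of
the polygon spanned by the marked points and the caps cut off by its
sides. Each cap is a filled ellipse intersected with a half-plane, so it
has an exact relaxation by Lemma \ref{lem:by} and an affine change of
variables. The polygon is a union of triangles, each of which has an
exact relaxation \cite{Anstreicher.Burer}. Homogenize these relaxations,
add the resulting cones, and set the $(1,1)$ entry of the sum to $1$.
\end{proof}

In higher dimensions, the absence of corners keeps the facets of each
cell apart.

\begin{lemma} \label{lem:seams}
Suppose $n \ge 3$ and $F$ has no corner. Then, for $i \in I$, no point
of $\myint B_i$ lies on two distinct facets of $\Pi_i$.
\end{lemma}

\begin{proof}
Let $\gamma := \min_j g_j$, so that $F = \{\gamma \ge 0\}$, and consider
the polyhedron
\[
    \Pc := \{ (x,\beta) \in \R^{n+1} : \beta \le x^Tx + g_j(x)
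    \ \ \forall\, j \}.
\]
Projection onto $x$ maps $\bd \Pc$ bijectively onto $\R^n$, and it maps
the facets of $\Pc$ onto the full-dimensional cells $\Pi_j$. Call the
projection of an $(n-2)$-dimensional face of $\Pc$ a {\em seam}. The
seams are exactly the $(n-2)$-dimensional faces of the full-dimensional
cells. Call a seam {\em inner\/} if $\gamma > 0$ at some point of it. A
point of $\myint B_i$ on two facets of $\Pi_i$ would lie on an inner
seam, so it suffices to show that there are no inner seams.

We first claim that $\gamma > 0$ everywhere on an inner seam. Otherwise,
the seam contains points $x^0$ and $\bar x$ with $\gamma(x^0) > 0$ and
$\gamma(\bar x) = 0$. It is the intersection of two facets of some
$\Pi_i$. These lie in hyperplanes $\{g_j = g_i\}$ and $\{g_k = g_i\}$,
whose normals $c_j - c_i$ and $c_k - c_i$ are linearly independent and
orthogonal to $\bar x - x^0$. On the other hand, $\bar x \in \bd B_i$
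and $x^0 \in \myint B_i$ give $(\bar x - c_i)^T(\bar x - x^0) > 0$.
Hence $\bar x - c_i$, $\bar x - c_j$, and $\bar x - c_k$ are linearly
independent. As $g_i, g_j, g_k$ all vanish at $\bar x \in F$, this point
is a corner, a contradiction.

Thus every inner seam is a polytope contained in $F$. Suppose there is
one. Among the vertices of all inner seams, let $v$ have the largest
first coordinate. Then $v$ is the projection of a vertex of $\Pc$. The
edges at that vertex generate the tangent cone of $\Pc$, which projects
onto all of $\R^n$. So the first coordinate increases along one of these
edges. Because $n - 2 \ge 1$, this edge lies in an $(n-2)$-dimensional
face of $\Pc$. The corresponding seam contains $v$ and is therefore
inner, contrary to the choice of $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:main}(i)]
By Lemma \ref{lem:plane}, we may assume $n \ge 3$. Fix $i \in I$. On the
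hyperplane $\ell_i^Tw = 0$, the coordinate $\beta$ is a linear function
of $(\alpha,x)$, and
\[
    w^TJw = \alpha^2\rho_i^2 - \|x - \alpha c_i\|^2, \qquad
    w \in \Lc \iff \|x - \alpha c_i\| \le \alpha\rho_i.
\]
Moreover, $\ell_j^Tw = g_j(x) - g_i(x)$ there when $\alpha = 1$. So a
matrix $W \in \Rc_i$ is determined by its leading block of order $n+1$,
and the constraints on this block are the homogenized \Shor, \RLT, and
\SOCRLT\ constraints for $B_i \cap \Pi_i$. If $W_{11} = 0$, the \Shor\
constraints force $W=0$. If $W_{11} > 0$, then Lemmas \ref{lem:by} and
\ref{lem:seams} show that $W / W_{11}$ represents a point of $\C(B_i
\cap \Pi_i)$. Every feasible matrix of \Cell\ thus represents a convex
combination of such points, which lies in $\C(F)$. The reverse inclusion
follows from (\ref{equ:cover}).
\end{proof}

\subsection{Proof of Theorem \ref{the:main}(ii)}

We need three lemmas. The first is the standard Puiseux theorem with a
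parameter, in the semialgebraic case; see \cite{Pawlucki}.

\begin{lemma} \label{lem:puiseux}
Let $u$ be a semialgebraic function on $(0,a)^2$. There are an integer
$d \ge 1$ and a finite set $E$ such that, near each point $(s_0, 0)$
with $s_0 \in (0,a) \setminus E$,
\[
    u(s,t) = \sum_{j \ge j_0} u_j(s)\, t^{j/d} \qquad (t > 0),
\]
where $t^{-j_0/d} u$ is an analytic function of $(s, t^{1/d})$. The
coefficients $u_j$ are analytic and semialgebraic on $(0,a) \setminus E$.
\end{lemma}

The second says that sums of squares survive limits in which the
functions being squared stay independent.

\begin{lemma} \label{lem:limit}
Let $\Omega$ be an open set with a dense subset $\Omega_0$. Let $\phi :
\Omega \to \R$ and $\mu : \Omega \to \R^N$ be continuous, and suppose
the entries of $\mu$ are linearly independent. Let $Y_\nu \succeq 0$ be
matrices and $\mu_\nu$ be functions such that each point of $\Omega_0$
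is in the domain of $\mu_\nu$ for large $\nu$, and
\[
    \mu_\nu \to \mu, \qquad \mu_\nu^T Y_\nu \mu_\nu \to \phi
    \qquad \text{pointwise on } \Omega_0.
\]
Then $\phi = \mu^T Y \mu$ on $\Omega$ for some $Y \succeq 0$.
\end{lemma}

\begin{proof}
Choose $N$ points of $\Omega_0$ at which the values of $\mu$ form the
columns of an invertible matrix $M$. Form $M_\nu$ from $\mu_\nu$ in the
same way. The matrices $M_\nu^T Y_\nu M_\nu$ are PSD with bounded
diagonals, and $M_\nu \to M$. Hence $(Y_\nu)$ is bounded, and any
limit point $Y$ works.
\end{proof}

The third lemma is the obstruction. Its use of divisibility by a Fermat
polynomial is modeled on the treatment of the Horn form recounted in
\cite{BKT}. Here, however, the contradiction comes from the first-order
term in a family of polynomials.

\begin{lemma} \label{lem:cubic}
Fix $K > 0$. Let $p := s + t - 1$, and define the cubics
\[
    \phi_\eps(s,t) := p^2 + 2\eps s^2 p + \eps^2 K^2, \qquad 0 < \eps < 1.
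\]
There is no finite set of monomials $s^\kappa t^\lambda$, with rational
exponents, such that every $\phi_\eps$ is a sum of squares of linear
combinations of these monomials on $(0,\infty)^2$.
\end{lemma}

\begin{proof}
Suppose $N$ such monomials exist. Let $d$ be an even common denominator
of their exponents, and substitute $s = y^d$ and $t = z^d$. Then
$\phi_\eps = \|G_\eps\|^2$ for a vector $G_\eps$ of $N$ Laurent
polynomials in $(y,z)$. Terms of highest or lowest degree cannot cancel
in a sum of squares, and $\phi_\eps$ is now a polynomial of degree $3d$.
So the entries of $G_\eps$ lie in the space $V$ of polynomials of degree
at most $3d/2$.

The polynomial $p = y^d + z^d - 1$ is irreducible, by Eisenstein's
criterion at the prime $y-1$. It therefore divides every polynomial that
vanishes on the arc $\Gamma := \{ p = 0, \ y \ge 0, \ z \ge 0 \}$. Write
$V = pV' \oplus V''$, where $V'$ is the space of polynomials of degree
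at most $d/2$ and $V''$ is a fixed complement. Then the maximum absolute
value on $\Gamma$ is a norm on $V''$. Decompose
\[
    G_\eps = p H_\eps + \eps R_\eps, \qquad
    H_\eps \in (V')^N, \quad R_\eps \in (V'')^N.
\]
On $\Gamma$ we have $\phi_\eps = \eps^2K^2$, and so $\|R_\eps\| = K$
there. Hence the coefficients of $R_\eps$ are bounded independently of
$\eps$. So are those of $G_\eps$, because the $\phi_\eps$ are uniformly
bounded on the unit square, and hence so are those of $H_\eps$. Along
some sequence $\eps \to 0$, we thus have $H_\eps \to H$ and $R_\eps \to
R$. In the limit $p^2 = p^2 \|H\|^2$, so $\|H\|^2 = 1$. It follows that
the polynomial vector $H$ is constant.

Now subtract $p^2$ from both sides of $\phi_\eps = \|G_\eps\|^2$ and
divide by $\eps$. This gives
\[
    2p \left( y^{2d} - H_\eps^T R_\eps \right)
    + \eps \left( K^2 - \|R_\eps\|^2 \right)
    = p^2 \cdot \frac{\|H_\eps\|^2 - 1}{\eps}.
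\]
The multiples of $p^2$ of degree at most $3d$ form a closed subspace.
Letting $\eps \to 0$, we conclude that $p$ divides $y^{2d} - H^TR$.
Since $H$ is constant, $H^TR$ has degree at most $3d/2 < 2d$. Comparing
the homogeneous parts of highest degree shows that $y^d + z^d$ divides
$y^{2d}$, which is false.
\end{proof}

We next show that these cubics arise at the tip of any spherical wedge.

\begin{proposition} \label{pro:wedge}
Let $\Sigma \subseteq \R^3$ be a sphere. Let $h_1, h_2$ be affine
functions that vanish at $\bar x \in \Sigma$ and restrict to local
coordinates on $\Sigma$ at $\bar x$. Let $S$ be a compact semialgebraic
subset of $\Sigma \cap \{ h_1 \ge 0, \ h_2 \ge 0 \}$ that contains all
points of this set near $\bar x$. Then no SDP relaxation of $S$ is
exact.
\end{proposition}

\begin{proof}
Suppose otherwise, and let $U$ be given by Lemma \ref{lem:sos}. Near
$\bar x$, we regard functions on $\Sigma$ as functions of the
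coordinates $(h_1,h_2)$. In particular, the members of $U$ are
semialgebraic functions on a square $(0,a)^2$.

{\em Step 1: a family of nonnegative quadratics.} On $\Sigma$, the
function $\|x - \bar x\|^2$ agrees with an affine function. Let $b$ be
the positive multiple of that affine function for which $b(s,0) = s^2 +
O(s^3)$. Then $b \ge 0$ on $\Sigma$, and there are $\delta, K > 0$ such
that
\[
    b \le \tfrac{K}{2} (h_1^2 + h_2^2)
    \quad \text{at every point of $\Sigma$ where } b \le \delta.
\]
For $0 < \tau \le \sigma \le \delta$ and $0 < \eps < 1$, define an
affine function $\pi$ and a quadratic $f$ by
\[
    \pi := \frac{h_1}{\sigma} + \frac{h_2}{\tau} + \frac{b}{\sigma} - 1,
    \qquad
    f = f_{\eps,\sigma,\tau} := \pi^2 + 2\eps \frac{b}{\sigma^2} \pi
    + \eps^2 K^2.
\]
We claim that $f \ge 0$ on $S$. This is clear where $\pi \ge 0$. At a
point of $S$ where $\pi < 0$, each of $h_1, h_2, b$ lies in
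$[0,\sigma)$. Hence $b \le K\sigma^2$, and
\[
    f = \left( \pi + \eps \frac{b}{\sigma^2} \right)^2
    + \eps^2 \left( K^2 - \frac{b^2}{\sigma^4} \right) \ge 0.
\]
Thus $f$ is a sum of squares from $U$. Also, for fixed $s,t > 0$, we
have $b(\sigma s, 0)/\sigma^2 \to s^2$ as $\sigma \to 0$. Therefore
\begin{equation} \label{equ:flimit}
    \lim_{\sigma \to 0} \, \lim_{\tau \to 0} \,
    f_{\eps,\sigma,\tau}(\sigma s, \tau t) = \phi_\eps(s,t).
\end{equation}

{\em Step 2: leading monomials.} Call $u \in U$ {\em negligible\/} if,
for each sufficiently small $s > 0$, we have $u(s,t) = 0$ for all
sufficiently small $t > 0$. These functions form a subspace $U_0$. For
$u \notin U_0$, apply Lemma \ref{lem:puiseux} on the first interval of
$(0,a) \setminus E$. Let $\tilde u(s) t^\lambda$ be the first term whose
coefficient is not identically zero. As $\tilde u$ is semialgebraic,
$\tilde u(s) \sim \theta s^\kappa$ as $s \to 0$, for some $\theta \ne 0$
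and rational $\kappa$. Call $(\lambda,\kappa)$ the {\em order\/} of $u$,
and compare orders lexicographically.

Functions with distinct orders are linearly independent, so only
finitely many orders $(\lambda_j,\kappa_j)$, $j = 1,\ldots,N$, occur.
For each $j$, choose $u_j \in U$ with that order and with $\theta = 1$.
Subtracting a suitable multiple of $u_j$ from another function of the
same order either raises the order or leaves a negligible function.
Consequently $U = \operatorname{span}\{u_1,\ldots,u_N\} + U_0$. By
construction,
\begin{equation} \label{equ:ulimit}
    \lim_{\sigma \to 0} \, \lim_{\tau \to 0} \,
    \sigma^{-\kappa_j} \tau^{-\lambda_j} u_j(\sigma s, \tau t)
    = s^{\kappa_j} t^{\lambda_j} \qquad \forall\, s,t > 0.
\end{equation}

{\em Step 3: passage to the limit.} Fix $\eps$, and enumerate the
rational points of $(0,\infty)^2$. For each $\nu$, choose first
$\sigma_\nu$ and then $\tau_\nu \le \sigma_\nu$ so small that the
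following hold for the first $\nu$ rational points $(s,t)$:
\begin{itemize}
\item the point $(\sigma_\nu s, \tau_\nu t)$ lies in $(0,a)^2$, and all
of $U_0$ vanishes there;
\item the quantities in (\ref{equ:flimit}) and (\ref{equ:ulimit}) are
within $1/\nu$ of their limits.
\end{itemize}
Let $\mu_\nu(s,t)$ be the vector with entries $\sigma_\nu^{-\kappa_j}
\tau_\nu^{-\lambda_j} u_j(\sigma_\nu s, \tau_\nu t)$. By Step 1, there
is $Y_\nu \succeq 0$ such that $f_{\eps,\sigma_\nu,\tau_\nu}(\sigma_\nu
s, \tau_\nu t) = \mu_\nu^T Y_\nu \mu_\nu$ at these $\nu$ points. Lemma
\ref{lem:limit} now shows that $\phi_\eps$ is a sum of squares of linear
combinations of the monomials $s^{\kappa_j} t^{\lambda_j}$. These
monomials do not depend on $\eps$, which contradicts Lemma
\ref{lem:cubic}.
\end{proof}

It remains to locate such a wedge at a corner. Some care is needed,
because more than three spheres may pass through the corner and some of
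them may be tangent.

\begin{proof}[Proof of Theorem \ref{the:main}(ii)]
Translate the corner to the origin, let $\mathcal{A} := \{ j : g_j(0) =
0 \}$, and fix $x^0 \in \myint F$. For $j \in \mathcal{A}$, we have
$g_j(x) = 2c_j^Tx - x^Tx$, and hence $c_j^Tx^0 > 0$. Three of these
centers are linearly independent, so the associated linear forms map
$\R^n$ onto $\R^3$. They do not vanish at $x^0$, so they remain
independent on some three-dimensional subspace containing $x^0$. Within
this subspace, $F$ is again an intersection of balls with nonempty
interior and a corner at the origin. By Lemma \ref{lem:face}, we may
therefore assume $n=3$.

The cone generated by $\{ c_j : j \in \mathcal{A} \}$ is now pointed and
three-dimensional. Choose $i \in \mathcal{A}$ such that $c_i$ spans an
extreme ray and is the shortest of these centers on that ray. Let $S :=
F \cap \bd B_i$. By Lemma \ref{lem:face} with $f = g_i$, it suffices to
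show that $S$ has no exact SDP relaxation.

Under the inversion $\zeta = x / x^Tx$, we have
\[
    g_j(x) = (2c_j^T\zeta - 1) \, x^Tx \qquad \forall\, j \in \mathcal{A}.
\]
The constraints outside $\mathcal{A}$ hold strictly near the origin. So
the part of $S \setminus \{0\}$ near the origin corresponds to the part
near infinity of the planar polyhedron
\[
    Z := \{ \zeta : 2c_i^T\zeta = 1, \ \
    2c_j^T\zeta \ge 1 \ \ \forall\, j \in \mathcal{A} \}.
\]
Consider the cone $\{ r : c_i^Tr = 0, \ c_j^Tr \ge 0 \ \forall\, j \in
\mathcal{A} \}$. It is the face of the dual cone associated with an
extreme ray, so it is two-dimensional and pointed. Any $r$ in its
relative interior has $c_j^Tr > 0$ for all $c_j$ off that ray. The
constraints with $c_j$ on the ray hold throughout the plane
$2c_i^T\zeta = 1$, by the choice of $i$. Hence $Z$ is nonempty, and this
cone is its recession cone.

It follows that $Z$ has two nonparallel unbounded edges, given by
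constraints $j$ and $k$, say. Outside a bounded set, $Z$ coincides with
the wedge defined by these two constraints. Put
\[
    h_1 := g_j - g_i = 2(c_j - c_i)^Tx, \qquad
    h_2 := g_k - g_i = 2(c_k - c_i)^Tx.
\]
Then $S \subseteq \bd B_i \cap \{ h_1 \ge 0, \ h_2 \ge 0 \}$, with
equality near the origin. Because the two edges are not parallel, $h_1$
and $h_2$ are linearly independent on the tangent plane $c_i^\perp$. So
they are local coordinates on $\bd B_i$ at the origin, and Proposition
\ref{pro:wedge} applies.
\end{proof}

\subsection{Proofs of Theorems \ref{the:cuts} and \ref{the:ttrs}}
\label{sec:proofext}

\begin{proof}[Proof of Theorem \ref{the:cuts}]
If $\{h_1 = h_2 = 0\}$ misses $\myint B$, apply Lemma \ref{lem:by}.
Otherwise, since $n \ge 3$, this affine subspace contains a line through
an interior point of $B$. The line crosses $\bd B$ transversally at a
point $\bar x$. Intersect $S$ with $\bd B$ and with the
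three-dimensional affine subspace that contains the line and is parallel
to both gradients. The resulting set satisfies the hypotheses of
Proposition \ref{pro:wedge} at $\bar x$, and Lemma \ref{lem:face}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:ttrs}]
Suppose an exact relaxation exists. By Lemma \ref{lem:face} and an
affine change of variables, there is then one for $S' := \Sigma \cap \{
g \ge 0 \}$. Here $\Sigma \subseteq \R^3$ is a sphere, and the quadratic
$g$ defines the second ellipsoid. Let $U$ be given by Lemma
\ref{lem:sos} for $S'$.

{\em Step 1: local coordinates.} The given arc is analytic and not
planar, so its torsion is nonzero on a subarc. Near a smaller subarc, we
can use $t := g$ and the value $s$ of an affine function $a_1$ as
coordinates on $\Sigma$. Locally $S' = \{t \ge 0\}$. By Lemma
\ref{lem:puiseux} and the boundedness of the members of $U$, we can
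choose a point $\bar x$ of the subarc near which they are all analytic
in $(s, t^{1/d})$, for some $d$. Shift $a_1$ so that $\bar x$ has
coordinates $(0,0)$.

Let $a_2$ be the affine function that agrees on $\Sigma$ with a positive
multiple of $\|x - \bar x\|^2$ and has $a_2(s,0) = s^2 + O(s^3)$. Since
the torsion is nonzero, there is also an affine function $a_3$ with
$a_3(s,0) = s^3 + O(s^4)$. We have $\partial_t a_3(0,0) \ne 0$. Indeed,
otherwise $a_3$ would vanish on the tangent plane of $\Sigma$ at $\bar
x$ and so be a multiple of $a_2$. Negating both $a_1$ and $a_3$ if
necessary, and rescaling $t$, we may assume that
\begin{equation} \label{equ:a3}
    a_3(s,t) = s^3 + t + O(s^4 + |st| + t^2).
\end{equation}
Set $\omega_\eps := (1, \ a_1/\eps, \ a_2/\eps^2, \ a_3/\eps^3)$. As
$\eps \to 0$, uniformly for bounded $(s,t)$,
\begin{equation} \label{equ:omega}
    \omega_\eps(\eps s, \eps^3 t) \to (1, \ s, \ s^2, \ s^3 + t).
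\end{equation}

{\em Step 2: a family of nonnegative quadratics.} Define
\begin{align*}
    \Psi(w_0,w_1,w_2,w_3)
    &:= (w_1 - w_3)^2 + (w_0 - w_1)w_3 - w_1w_2 + w_2^2, \\
    \psi(s,t) &:= \Psi(1, s, s^2, s^3+t) = (t + s^3 - s)^2 + (1-s)t.
\end{align*}
For $t \ge 0$, we have $\psi \ge 0$. This is clear if $s \le 1$, and if
$s > 1$ then $(t + s^3 - s)^2 \ge 4t(s^3 - s) \ge t(s-1)$. Let
$\theta_\eps \ge 0$ be the smallest number for which the quadratic
\[
    f_\eps := \Psi(\omega_\eps) + \theta_\eps \|\omega_\eps\|^2
\]
is nonnegative on $S'$. We claim that $\theta_\eps \to 0$. To see this,
take any sequence $\eps \to 0$ and any points $x_\eps \in S'$, and put
$w_\eps := \omega_\eps(x_\eps)$. It suffices to show that
$\Psi(w_\eps)/\|w_\eps\|^2$ has a nonnegative limit along a subsequence.
\begin{itemize}
\item Suppose $\|w_\eps\| \to \infty$. On $\Sigma$, the function $a_1^2$
is at most a constant multiple of $a_2$. So every limit point of $w_\eps
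/ \|w_\eps\|$ has the form $(0,0,w_2,w_3)$, where $\Psi = w_2^2 + w_3^2
\ge 0$.
\item Suppose $w_\eps$ is bounded. Then $a_2(x_\eps) = O(\eps^2)$, so
both coordinates of $x_\eps$ are $O(\eps)$. Since also $a_3(x_\eps) =
O(\eps^3)$, equation (\ref{equ:a3}) shows that the second coordinate is
$O(\eps^3)$. By (\ref{equ:omega}), every limit point of $w_\eps$ has the
form $(1,s,s^2,s^3+t)$ with $t \ge 0$, where $\Psi = \psi \ge 0$.
\end{itemize}
This proves the claim. Hence $f_\eps(\eps s, \eps^3 t) \to \psi(s,t)$.

{\em Step 3: passage to the limit.} Give $s$ weight $1$ and $t$ weight
$3$. If $u \in U$ does not vanish identically near $\bar x$, let
$\kappa$ be the lowest weight in its expansion. Then $\eps^{-\kappa}
u(\eps s, \eps^3 t)$ converges to the part of $u$ of weight $\kappa$,
which is a polynomial in $s$ and $t^{1/d}$. Modulo the functions that
vanish near $\bar x$, choose a basis of $U$ adapted to the filtration by
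lowest weight. The lowest-weight parts of this basis are linearly
independent. Each $f_\eps$ is a sum of squares from $U$, so Lemma
\ref{lem:limit} on $\R \times (0,\infty)$ gives
\[
    \psi = \Big\| \sum_{\lambda} G_\lambda(s) \, t^\lambda \Big\|^2.
\]
Here the sum is over finitely many nonnegative multiples $\lambda$ of
$1/d$, and each $G_\lambda$ is a vector of polynomials. We set
$G_\lambda := 0$ for all other $\lambda$.

{\em Step 4: the contradiction.} The highest weight in $\psi$ is $6$, so
$\deg G_\lambda \le 3 - 3\lambda$. Setting $t = 0$ gives $\|G_0\|^2 =
(s^3-s)^2$, so $G_0 = (s^3 - s)e$ for a constant unit vector $e$. For $s
\in \{-1,0,1\}$, we have $\psi(s,t) = O(t)$ as $t \to 0$. Hence
$G_\lambda$ vanishes at these three points whenever $\lambda < 1/2$. For
$0 < \lambda < 1/2$, its degree is at most two, and so $G_\lambda = 0$.
Comparing the coefficients of $t$ now gives
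\[
    2(s^3 - s) \, e^TG_1 + \|G_{1/2}\|^2 = 2(s^3 - s) + 1 - s.
\]
The vector $G_1$ is constant and $\deg G_{1/2} \le 1$, so the cubic
terms force $e^TG_1 = 1$. Then $\|G_{1/2}(s)\|^2 = 1 - s$ for all real
$s$, which is impossible.
\end{proof}

\section{Conclusions}

We have determined exactly which intersections of balls admit an exact
SDP relaxation, namely those without a corner. Thus the bound $m \le 2$
in the known exactness theorems cannot be raised in any dimension $n \ge
3$ without restricting the arrangement of the balls. The gaps observed
for two crossing cuts and for TTRS are likewise unavoidable.

Some questions remain. Our exact relaxation is disjunctive, and we do
not know whether corner-free sets always have a natural description with
a single slightly lifted matrix, as in \cite{Burer} for $m=2$. Theorem
\ref{the:ttrs} does not classify all pairs of ellipsoids; for example,
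it does not cover boundaries in $\R^3$ that meet in two crossing
ellipses. Finally, in the presence of a corner, how large must an SDP
relaxation be in order to achieve a prescribed accuracy for all
normalized objectives?

\end{document}
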